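\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb,a4wide}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{claim}{Claim}

\newcommand{\C}{\mathfrak{C}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Sharp bounds for counting Boolean types in dependent theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a saturated model of cardinality $\aleph_\alpha$ of a dependent theory $T$, and let $\theta=|T|+|x|$. We show that there are at most $(|\alpha|+2)^\theta$ complete types in $x$ over $M$ up to conjugation. This removes $\beth_\omega$ from Shelah's recounting theorem and is optimal. For types with values in a $\kappa$-c.c.\ Boolean algebra we obtain the bound $(|\alpha|+2)^\theta+(|\alpha|+2)^{<\kappa}+2^\kappa$, improving a theorem of Kaplan, Segel and Shelah. The first two terms are needed in every unstable theory. The third can be omitted if the square of the algebra is $\kappa$-c.c., and is attained by Suslin trees. We also prove the structure side of the generic pair conjecture for every $\lambda=\lambda^{<\lambda}>|T|$.
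\end{abstract}

\maketitle

\section{Introduction}

Given a Boolean algebra $\Bb$, a \emph{$\Bb$-type} in $x$ over a model $M$ is a homomorphism to $\Bb$ from the algebra $L_x(M)$ of formulas over $M$. This notion was studied by Kaplan, Segel and Shelah in \cite{KSS}, and for $\Bb=2$ it gives the usual complete types. Two $\Bb$-types are \emph{conjugate} if they differ by an automorphism of $M$ and an isomorphism between their images. We want to know the number of conjugacy classes when $M$ is saturated, say of cardinality $\lambda=\aleph_\alpha$. Put $\theta=|T|+|x|$.

Two examples show what to expect. In the random graph, any subset of $M$ is the set of neighbors of a new vertex. Every graph of size $\lambda$ embeds in $M$, so there are $2^\lambda$ classes of complete types. In a dense linear order, a cut of $M$ is determined up to conjugation by its two cofinalities. Choosing cofinalities for $\theta$ cuts gives $(|\alpha|+2)^\theta$ classes. A Boolean type can moreover use a different cut on each member of an antichain of $\Bb$, so antichains of size $\nu$ contribute $(|\alpha|+2)^\nu$ classes.

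Shelah's recounting theorem \cite[Theorem 5.21]{Sh950} says that dependent (NIP) theories resemble the second example: the number of classes of complete types is at most $2^{<\varkappa}+|\alpha|^\theta$ whenever $\lambda=\lambda^{<\lambda}\geq\varkappa\geq\beth_\omega+\theta^+$. For a $\kappa$-c.c.\ algebra, \cite[Corollary 2.17]{KSS} deduces the same statement with $2^{<\kappa}+\theta$ in place of $\theta$. To our knowledge these are the best bounds so far. They are never smaller than $\beth_\omega$, and say nothing about models of size less than $\beth_\omega$.

We show that no dependent theory has more classes of complete types than the second example suggests. For every $\alpha$ the number is at most $(|\alpha|+2)^\theta$ (Corollary \ref{cor:types}). For a $\kappa$-c.c.\ algebra, our main result (Theorem \ref{thm:main}) is the bound
\[
(|\alpha|+2)^{\theta}+(|\alpha|+2)^{<\kappa}+2^{\kappa},
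\]
where the last term can be omitted if the square of $\Bb$ is $\kappa$-c.c. In that case the bound is attained in every unstable dependent theory (Corollary \ref{cor:exact}). The last term cannot be omitted in ZFC, because of Suslin trees (Example \ref{ex:suslin}). For instance, if $T$ is countable, $x$ is finite and $\Bb$ is a probability algebra, the earlier bound $\beth_\omega+|\alpha|^{2^{\aleph_0}}$ becomes $(|\alpha|+2)^{\aleph_0}$.

We do not use the recounting theorem, so we also obtain a short new proof of it. The general plan is Shelah's \cite{Sh900,Sh950}: split off a part of the type which is finitely satisfiable in a small set, and pass to a homogeneous expansion of $M$ by externally definable sets. Shelah goes on to analyze the finitely satisfiable part with indiscernible sequences. We instead decompose at several cardinals at once, and run a single back-and-forth which changes decomposition as the partial isomorphism grows.

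\subsection{Structure of the paper}

Section \ref{sec:ext} deals with externally definable sets and counts complete types. In Section \ref{sec:bool} we apply its results in a generic extension by $\Bb$. We show that the image of a $\Bb$-type has a dense subset of size at most $\kappa+\theta$, prove the main theorem, and give the lower bounds. Section \ref{sec:app} contains the consequences for Keisler measures and for the generic pair conjecture, whose structure side was known for $\lambda$ above $\beth_\omega+|T|$ \cite[Theorem 7.3]{Sh950}.

From now on $T$ is a complete dependent $L$-theory with infinite models, $|T|$ is the number of $L$-formulas, and $\C$ is a monster model. The tuple of variables $x$ may be infinite. The tuples $y,z,u,w$ are finite.

\section{Externally definable sets}\label{sec:ext}

The goal of this section is Theorem \ref{thm:count}, which counts the expansions of a saturated model by externally definable sets and constants. The model $M$ is arbitrary until Subsection \ref{sub:count}.

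\subsection{Basic definitions}

A set $X\subseteq M^y$ is \emph{externally definable} if $X=\varphi(M)$ for a formula $\varphi(y)$ with parameters in $\C$. If $B\subseteq M$ and $U$ is an ultrafilter on $B^z$, then $q_U(z)$ is the global type consisting of the formulas satisfied by $U$-almost all $b\in B^z$. These are exactly the global types finitely satisfiable in $B$, and they are $B$-invariant. For an invariant type $q$, we write $q^{(n)}$ for the $n$-fold product $q\otimes\dots\otimes q$. For a global type $q(z)$ we let
\[
\chi(q,M,e)=\{a\in M^y\mid \chi(z,a,e)\in q\}.
\]

We use three standard consequences of NIP.

\begin{fact}[Sauer--Shelah; {\cite[Lemma 6.4]{Sim}}]\label{f:sauer}
For each formula $\chi$, the number of $\chi$-types over $n$ parameter tuples is bounded by a polynomial in $n$.
\end{fact}

\begin{fact}[Shelah \cite{Sh783}; {\cite[Proposition 3.23]{Sim}}]\label{f:exp}
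Every set definable in an expansion of $M$ by externally definable sets is externally definable.
\end{fact}

\begin{fact}[{\cite[Proposition 2.36]{Sim}}]\label{f:morley}
If $q,r$ are $A$-invariant global types and $q^{(n)}|_A=r^{(n)}|_A$ for all $n$, then $q=r$. In particular, there are at most $2^{|A|+|T|}$ global $A$-invariant types in $z$.
\end{fact}

\subsection{Presentations}

In this subsection we write an externally definable set as the limit, along an ultrafilter on a small set, of a relation that is well approximated inside $M$. The first lemma is a one-formula version of Shelah's type decomposition \cite{Sh900}, phrased in the style of honest definitions \cite{CS}.

Let $\sigma$ be an infinite cardinal. Call a finite tuple $c$ \emph{$\sigma$-small} if $\tp(c/M)$ is finitely satisfiable in a subset of $M$ of size $<\sigma$.

\begin{lem}\label{lem:decomp}
Assume $\cf\sigma>|T|$. Let $\varphi(y)$ be a formula over $\C$ and let $c$ be $\sigma$-small. There are a $\sigma$-small $c'$ extending $c$ and an $L$-formula $\chi$ such that for every $A\subseteq\varphi(M)$ of size $<\sigma$, some $e$ in $M$ satisfies $A\subseteq\chi(c',\C,e)\subseteq\varphi(\C)$.
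\end{lem}

\begin{proof}
Write $\varphi(y)=\varphi_0(d,y)$ with $\varphi_0\in L$. Consider sequences $\langle r_i,c_i^0,c_i^1\mid i<n\rangle$ with the following properties, where $C_i=Mc\cup\{c_j^0,c_j^1\mid j<i\}$:
\begin{itemize}
\item $r_i(y)$ is a global type, finitely satisfiable in a subset of $M$ of size $<\sigma$;
\item $c_i^0\models r_i|_{C_i}$ and $c_i^1\models r_i|_{C_ic_i^0}$;
\item $\neg\varphi(c_i^0)\wedge\varphi(c_i^1)$ holds.
\end{itemize}
The tuples $\langle c_i^{\eta(i)}\mid i<n\rangle$ for $\eta\in2^n$ all realize the product of the $r_i$ over $M$. Hence instances of $\varphi_0$ shatter $\langle c_i^0\mid i<n\rangle$, and NIP bounds $n$. Take a sequence of maximal length, and let $c'$ consist of $c$ and all the $c_i^0,c_i^1$. By transitivity of finite satisfiability, $c'$ is $\sigma$-small.

Let $A\subseteq\varphi(M)$ have size $<\sigma$, and suppose that no $C_n$-definable subset of $\varphi(\C)$ contains $A$. These subsets are closed under finite unions, so some ultrafilter on $A$ contains the trace of none of them. Let $r_n$ be its global type. No formula of $r_n|_{C_n}$ implies $\varphi$, so some $c_n^0\models r_n|_{C_n}$ satisfies $\neg\varphi$. Any $c_n^1\models r_n|_{C_nc_n^0d}$ satisfies $\varphi$. This contradicts maximality.

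Thus for each $A$ some $\chi$ works. If every $\chi$ failed for some set $A_\chi$, then no formula would work for $\bigcup_\chi A_\chi$, which has size $<\sigma$.
\end{proof}

Let $\hat\sigma=\sigma$ if $\sigma$ is regular, and $\hat\sigma=\sigma^+$ otherwise.

\begin{cor}\label{cor:cover}
Assume $\cf\sigma>|T|$ and let $X\subseteq M^y$ be externally definable. There are $B\subseteq M$ of size $<\sigma$, an ultrafilter $U$ on some $B^z$ and an $L$-formula $\chi(z,y,w)$ such that for every $A\subseteq X$ of size $<\hat\sigma$, some $e\in M^w$ satisfies $A\subseteq\chi(q_U,M,e)\subseteq X$.
\end{cor}

\begin{proof}
Let $X=\varphi(M)$, and get $c$ and $\chi_0$ from Lemma \ref{lem:decomp}, starting from any element of $M$. The type of a $\sigma$-small tuple over $M$ has the form $q_U|_M$ with $|B|<\sigma$, so we are done if $\sigma$ is regular.

If $\sigma$ is singular, apply the lemma again, to $c$ and $\psi(w)=\forall y\,(\chi_0(c,y,w)\to\varphi(y))$. This gives $c'$ and $\chi_1$. Put
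\[
\chi(c',y,w')=\exists w\,\bigl(\chi_1(c',w,w')\wedge\chi_0(c,y,w)\bigr).
\]
A set $A\subseteq X$ of size $\leq\sigma$ is a union of sets $A_i$ ($i<\cf\sigma$) of size $<\sigma$. Choose $e_i\in\psi(M)$ with $A_i\subseteq\chi_0(c,\C,e_i)$, and then $e$ in $M$ with $\{e_i\mid i<\cf\sigma\}\subseteq\chi_1(c',\C,e)\subseteq\psi(\C)$. Then $A\subseteq\chi(c',\C,e)\subseteq\varphi(\C)$.
\end{proof}

We would like to take a limit of the parameters $e$ along a $\sigma$-complete ultrafilter. The next lemma provides a substitute, namely a vote among finitely many ultrafilters. Related splitting arguments appear in \cite[\S4A]{Sh950} and \cite[Section 4]{BBKS}, and majority votes of types are used in \cite{BKS}. Given a proper filter on $I$, call a subset of $I$ \emph{null} if its complement is in the filter, and \emph{positive} otherwise.

\begin{lem}\label{lem:split}
Fix a proper filter on $I$, tuples $\langle e_i\mid i\in I\rangle$, a formula $\chi(u,w)$ over $\C$ and $\eps>0$. Say that $b\in\C^u$ \emph{splits} $S\subseteq I$ if both $\{i\in S\mid\chi(b,e_i)\}$ and $\{i\in S\mid\neg\chi(b,e_i)\}$ are positive. Then there are $k\geq1$ and positive sets $S_0,\dots,S_{k-1}$ such that every $b$ splits at most $\eps k$ of them.
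\end{lem}

\begin{proof}
Suppose not. Start with the family $\{I\}$. At step $n$, choose $b_n$ splitting more than an $\eps$-fraction of the current sets, and replace each set it splits by its two parts. After $n$ steps we have at least $(1+\eps)^n$ nonempty sets. If $i$ and $j$ lie in different ones, then $e_i$ and $e_j$ have different $\chi$-types over $b_0,\dots,b_{n-1}$. This contradicts Fact \ref{f:sauer}.
\end{proof}

Given $\chi(z,y,w)$ and $\bar e=\langle e_j\mid j<k\rangle$ in $\C$, define $\tau_{\bar e}:M^{zy}\to[0,1]$ by
\[
\tau_{\bar e}(b,a)=\tfrac1k\,\bigl|\{j<k\mid\ \models\chi(b,a,e_j)\}\bigr|.
\]

\begin{prop}\label{prop:approx}
Let $\sigma,X,B,U,\chi$ be as in Corollary \ref{cor:cover} and let $\eps>0$. There is $\bar e^*=\langle e^*_j\mid j<k\rangle$ in $\C$ such that:
\begin{enumerate}
\item For every $A\subseteq M$ of size $<\sigma$ there is $\bar e=\langle e_j\mid j<k\rangle$ in $M$ such that $|\tau_{\bar e}-\tau_{\bar e^*}|\leq\eps$ on $A^{zy}$, and $X\cap A^y\subseteq\chi(q_U,M,e_j)\subseteq X$ for all $j<k$.
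\item For every $a\in M^y$, we have $|\tau_{\bar e^*}(b,a)-1_X(a)|\leq\eps$ for $U$-almost all $b$.
\end{enumerate}
\end{prop}

\begin{proof}
For $A\subseteq M$ of size $<\hat\sigma$, let
\[
E_A=\{e\in M^w\mid X\cap A^y\subseteq\chi(q_U,M,e)\subseteq X\}.
\]
These sets are nonempty and decrease as $A$ grows. Since $\hat\sigma$ is regular, they generate a proper $\hat\sigma$-complete filter $\Dd$ on $M^w$. Apply Lemma \ref{lem:split} to $\Dd$ and $\chi(zy,w)$ to get $S_0,\dots,S_{k-1}\subseteq M^w$. Extend $\Dd\cup\{S_j\}$ to an ultrafilter $W_j$, and let $e_j^*\models q_{W_j}|_M$.

(1) If $(b,a)\in M^{zy}$ does not split $S_j$, then the set of $e\in S_j$ for which $\chi(b,a,e)$ and $\chi(b,a,e_j^*)$ have different truth values is null. By completeness we can choose $e_j\in S_j\cap E_A$ outside all these null sets with $(b,a)\in A^{zy}$. Each $(b,a)$ splits at most $\eps k$ of the $S_j$, so $\bar e$ is as required.

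(2) Apply (1) to a set $A$ containing $B$ and $a$. For each $j$ we have $\chi(z,a,e_j)\in q_U$ iff $a\in X$. So $\tau_{\bar e}(b,a)=1_X(a)$ for $U$-almost all $b$.
\end{proof}

\begin{defn}
A \emph{$\sigma$-presentation} of $X\subseteq M^y$ consists of a set $B\subseteq M$ of size $<\sigma$ (the \emph{base}), an ultrafilter $U$ on some $B^z$, an externally definable $Y\subseteq M^{zy}$ and an $L$-formula $\rho(z,y,w)$, such that:
\begin{itemize}
\item[(P1)] If $a\in X$, then $(b,a)\in Y$ for $U$-almost all $b$.
\item[(P2)] For every $Y_0\subseteq Y$ of size $<\sigma$ there is $e\in M^w$ such that $\rho(b,a,e)$ holds for all $(b,a)\in Y_0$, and $\rho(q_U,M,e)\subseteq X$.
\end{itemize}
We regard $\sigma$ as part of the presentation, and say that the presentation \emph{covers} a cardinal $\mu$ if $|B|\leq\mu<\sigma$. Its \emph{auxiliary sets} are $Y$ and the sets $\psi(q_U^{(n)},M)$ for $n\geq1$ and $\psi(z_0,\dots,z_{n-1};u)\in L$.
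\end{defn}

There are at most $|T|$ auxiliary sets, and all are externally definable.

\begin{cor}\label{cor:pres}
Let $X\subseteq M^y$ be externally definable.
\begin{enumerate}
\item If $\cf\sigma>|T|$, then $X$ has a $\sigma$-presentation.
\item For all cardinals $\theta\geq|T|$ and $\lambda$, there is a family of at most $\theta$ presentations of $X$, each with $\sigma\leq\lambda$, which covers every cardinal in $[\theta,\lambda)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Use Proposition \ref{prop:approx} with $\eps=1/3$. Let $Y=\{(b,a)\mid\tau_{\bar e^*}(b,a)>1/2\}$ and $\rho=\bigvee_{j<k}\chi(z,y,w_j)$. Clause (2) there gives (P1), and clause (1) gives (P2).

(2) We use induction on $\lambda$, the case $\lambda\leq\theta$ being vacuous. If $\cf\lambda>\theta$, take a $\lambda$-presentation, with base $B$ say, together with a family covering $[\theta,|B|)$. If $\cf\lambda\leq\theta<\lambda$, take the union of the families for $\cf\lambda$ cardinals cofinal in $\lambda$.
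\end{proof}

\subsection{Counting complete types}\label{sub:count}

We now show that presentations determine an expansion of a saturated model up to isomorphism.

\begin{defn}
Let $M_*,M'_*$ be expansions of $M,M'\models T$ to a language $L_*$. A \emph{matching pair} for an $L_*$-formula $\gamma(y)$ consists of a presentation $(B,U,Y,\rho)$ of $\gamma(M_*)$ and a presentation $(B',U',Y',\rho')$ of $\gamma(M'_*)$ such that:
\begin{itemize}
\item they have the same $\sigma$ and $z$, and $|B|=|B'|$;
\item corresponding auxiliary sets are defined in $M_*$ and $M'_*$ by the same $L_*$-formula without parameters.
\end{itemize}
\end{defn}

\begin{prop}\label{prop:iso}
Let $M,M'\models T$ be saturated of cardinality $\lambda$, let $M_*\equiv M'_*$ be expansions to $L_*$, and let $|T|+|L_*|\leq\nu<\lambda$. Suppose that $\mathcal P$ is a set of at most $\nu$ matching pairs, and that for every $L_*$-formula $\gamma$, every cardinal in $[\nu,\lambda)$ is covered by a pair for $\gamma$ in $\mathcal P$.

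Let $f$ be a partial $L_*$-elementary map from $M_*$ to $M'_*$ of size $\leq\nu$. Suppose that its domain contains $B$ and its range contains $B'$ for all pairs in $\mathcal P$ with $|B|\leq\nu$. Then $f$ extends to an isomorphism $M_*\to M'_*$.
\end{prop}

\begin{proof}
The main point is to add one element.

\begin{claim}
Let $\nu\leq\mu<\lambda$ and let $g:A\to A'$ be an $L_*$-elementary bijection with $|A|\leq\mu$. Assume $B\subseteq A$ and $B'\subseteq A'$ for all pairs in $\mathcal P$ with $|B|\leq\mu$. Then for every $a\in M$ there is $a'\in M'$ such that $g\cup\{(a,a')\}$ is $L_*$-elementary.
\end{claim}

Let $\Sigma(v)=g(\tp_{L_*}(a/A))$. It has size $\leq\mu$ and is finitely satisfiable in $M'_*$, hence in some $C\subseteq M'$ of size $\leq\mu$. Let $W$ be an ultrafilter on $C$ such that each formula of $\Sigma$ holds $W$-almost everywhere. For each $L_*$-formula $\gamma(v,u)$, choose a pair for $\gamma$ in $\mathcal P$ covering $\mu$. Let $e_\gamma$ in $M'$ be given by (P2) for its second presentation and the set $Y'\cap(A'\cup C)^{zvu}$. Since $M'$ is saturated, some $a'\in M'$ realizes the restriction of the $L$-type $q_W$ to $A'$ together with all the $e_\gamma$.

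Suppose $M_*\models\gamma(a,m)$ with $m\in A^u$. It is enough to show $M'_*\models\gamma(a',g(m))$. We use the pair chosen for $\gamma$. By (P1), $U$-almost all $b\in B^z\subseteq A^z$ satisfy $(b,a,m)\in Y$. For such $b$, the formula expressing $(g(b),v,g(m))\in Y'$ belongs to $\Sigma$. Hence $\rho'(g(b),c,g(m),e_\gamma)$ holds for $W$-almost all $c$, and so $\rho'(g(b),a',g(m),e_\gamma)$ holds. Therefore
\[
\rho'(z,a',g(m),e_\gamma)\in q_{g(U)}.
\]
Both $q_{g(U)}$ and $q_{U'}$ are $A'$-invariant. As $g$ respects the auxiliary sets, for all $n$ we have
\[
q_{g(U)}^{(n)}|_{A'}=g\bigl(q_U^{(n)}|_A\bigr)=q_{U'}^{(n)}|_{A'}.
\]
By Fact \ref{f:morley}, $q_{g(U)}=q_{U'}$. Thus $(a',g(m))\in\rho'(q_{U'},M',e_\gamma)\subseteq\gamma(M'_*)$, which proves the claim.

Now enumerate $M$ as $\langle a_i\mid i<\lambda\rangle$, allowing repetitions, so that each base $B$ from $\mathcal P$ with $|B|>\nu$ is contained in $\{a_i\mid i<|B|\}$. To do this, list these bases and $M$ itself as $\langle B_j\mid j<\nu\rangle$, and for $\zeta<|B_j|$ put the $\zeta$-th element of $B_j$ in position $\nu\cdot\zeta+j$. Enumerate $M'$ in the same way.

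Extend $f$ in $\lambda$ steps, taking unions at limits. At step $i$ we add the $i$-th element of $M$ to the domain and the $i$-th element of $M'$ to the range. At this step the map has size at most $\mu=\nu+|i|$. A base of size $\leq\mu$ has size $\leq\nu$ or size $\leq i$, so it is already included. Hence the claim and its symmetric version apply.
\end{proof}

\begin{thm}\label{thm:count}
Let $M$ be saturated of cardinality $\aleph_\alpha$ and let $|T|\leq\theta\leq\nu$. Up to automorphisms of $M$, there are at most $2^\nu+|\alpha|^\theta$ pairs $(\langle X_i\mid i<\theta\rangle,\langle b_j\mid j<\nu\rangle)$ in which the $X_i$ are externally definable sets and the $b_j$ are elements of $M$.
\end{thm}

\begin{proof}
Let $\lambda=\aleph_\alpha$. If $\lambda\leq\nu$ there are at most $2^\nu$ pairs altogether, so assume $\nu<\lambda$. Let $L_*$ be $L$ with $\theta$ new relation symbols of each arity.

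Given a pair, we construct an $L_*$-expansion $M_*$ in $\omega$ steps, starting by naming the $X_i$. At each step, every $\emptyset$-definable set of the current expansion is externally definable by Fact \ref{f:exp}. Choose for it a family as in Corollary \ref{cor:pres}(2), and name all the auxiliary sets. In total at most $\theta$ sets are named, and unused symbols are interpreted as empty. For each $L_*$-formula $\gamma$ we now have presentations $P_{\gamma,i}$ ($i<\theta$) of $\gamma(M_*)$ covering $[\theta,\lambda)$. Let $\bar m$ be a $\nu$-tuple from $M$ containing all their bases of size $\leq\nu$. Record:
\begin{enumerate}
\item the symbols naming the $X_i$, and for each $P_{\gamma,i}$ the tuple $z$ and the symbols naming its auxiliary sets;
\item the $L_*$-type of $\bar b\bar m$ over $\emptyset$;
\item for each $P_{\gamma,i}$, the cardinals $|B|$ and $\sigma$.
\end{enumerate}
There are at most $2^\nu$ possibilities for (1) and (2), and at most $(|\alpha|+\aleph_0)^\theta\leq2^\theta+|\alpha|^\theta$ for (3). If two pairs have the same record, then presentations with the same index match. By Proposition \ref{prop:iso}, the map $\bar b\bar m\mapsto\bar b'\bar m'$ extends to an isomorphism of the two expansions. This is an automorphism of $M$ taking one pair to the other.
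\end{proof}

A type $\tp(d/M)$ is determined by the sets $\varphi(d,M)$ for $\varphi(x,y)\in L$. So we get:

\begin{cor}\label{cor:types}
If $M$ is saturated of cardinality $\aleph_\alpha$, then $S^x(M)$ has at most $(|\alpha|+2)^{|T|+|x|}$ conjugacy classes.
\end{cor}

\section{Boolean types}\label{sec:bool}

In \cite{KSS} a Boolean type is coded by $2^{<\kappa}+\theta$ complete types. Here we code it by a short list of externally definable sets and a possibly longer list of elements of $M$. By Theorem \ref{thm:count}, only the length of the first list appears in the exponent of $|\alpha|$.

\subsection{Basic definitions}

As in \cite{KSS}, $S^x_\Bb(A)$ denotes the set of $\Bb$-types in $x$ over $A$, and $\Bb^+=\Bb\setminus\{0\}$. For $p\in S_\Bb^x(M)$ and $\varphi(x,y)\in L$, put
\[
Z_\varphi(p)=\{a\in M^y\mid p(\varphi(x,a))\neq0\}.
\]

\begin{rem}\label{rem:kernel}
Two homomorphisms differ by an isomorphism of their images iff they have the same kernel. So $p$ and $p'$ are conjugate iff some automorphism of $M$ maps $Z_\varphi(p)$ onto $Z_\varphi(p')$ for all $\varphi$.
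\end{rem}

\begin{defn}
By the \emph{square} of $\Bb$ we mean the partial order $\Bb^+\times\Bb^+$. A regular uncountable cardinal $\sigma$ is \emph{adequate} for $\Bb$ if either
\begin{itemize}
\item[(a)] $\Bb$ is $\kappa$-c.c.\ for some infinite regular $\kappa<\sigma$, or
\item[(b)] the square of $\Bb$ is $\sigma$-c.c.
\end{itemize}
\end{defn}

Both conditions pass to subalgebras and completions, and imply that $\Bb$ is $\sigma$-c.c. So in a generic extension $V[G]$ by $\Bb$, the cardinal $\sigma$ remains regular, and every subset of $V$ of size $<\sigma$ is contained in a member of $V$ of size $<\sigma$. In $V[G]$ the theory $T$ is still complete and dependent, so Section \ref{sec:ext} applies there, with a larger monster model.

\subsection{Externally definable sets in a generic extension}

We show that the only new information in an externally definable set of $V[G]$ is an ultrafilter on a small set. We need a metric form of the approximation property. For $\eps=0$ the lemma is known (see \cite{Ung,Usu}; case (a) is Kurepa's argument for trees with small levels), and we adapt the usual proofs.

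\begin{lem}\label{lem:metric}
Let $\sigma$ be adequate for a complete algebra $\Bb$, let $G\subseteq\Bb$ be generic, let $I\in V$, and let $\eps>0$ be rational. Suppose that $\tau:I\to\mathbb Q$ is in $V[G]$, and that for every $J\subseteq I$ in $V$ of size $<\sigma$, some function in $V$ is within $\eps$ of $\tau$ on $J$. Then some function in $V$ is within $6\eps$ of $\tau$ on $I$.
\end{lem}

\begin{proof}
Otherwise some condition forces that $\dot\tau$ is a counterexample. We work in $V$, below that condition. For each $\fb\neq0$ there are $i(\fb)\in I$ and nonzero $\fb^0,\fb^1\leq\fb$ which force values of $\dot\tau(i(\fb))$ more than $6\eps$ apart. Indeed, if not, choose for each $i$ any value $t(i)$ forced by an extension of $\fb$. Then $\fb$ forces that $t$ is within $6\eps$ of $\dot\tau$.

Say that $\fb$ \emph{settles} $J$ by $t$ if it forces $|\dot\tau-t|\leq\eps$ on $J$. If $|J|<\sigma$, the conditions which settle $J$ are dense.

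In case (b), choose inductively for $\zeta<\sigma$ a condition $\fb_\zeta$ settling $\{i(\fb_\xi)\mid\xi<\zeta\}$. If $\xi<\zeta$, then $\fb_\zeta$ is not compatible with both $\fb_\xi^0$ and $\fb_\xi^1$. So the pairs $(\fb^0_\zeta,\fb^1_\zeta)$ form an antichain of size $\sigma$ in the square, a contradiction.

In case (a), construct an increasing continuous sequence $\langle J_\zeta\mid\zeta\leq\kappa\rangle$ of sets of size $\leq\kappa$, with $J_0=\emptyset$, and maximal antichains $F_\zeta$ for $\zeta\leq\kappa$. We require that each $\fb\in F_\zeta$ settles $J_\zeta$ by some $t_{\zeta,\fb}$, and that $J_{\zeta+1}=J_\zeta\cup\{i(\fb)\mid\fb\in F_\zeta\}$. Since $|F_\kappa|<\kappa$ and $\kappa$ is regular, there is $\zeta<\kappa$ such that any two of the functions $t_{\kappa,\fc}$ which are within $4\eps$ on $J_\zeta$ are within $4\eps$ on $J_\kappa$.

Fix $\fb\in F_\zeta$. For $l=0,1$ choose $\fc_l\in F_\kappa$ compatible with $\fb^l$. Each $t_{\kappa,\fc_l}$ is within $2\eps$ of $t_{\zeta,\fb}$ on $J_\zeta$. So $t_{\kappa,\fc_0}$ and $t_{\kappa,\fc_1}$ are within $4\eps$ on $J_\zeta$, and hence at $i(\fb)\in J_\kappa$. Thus the values forced by $\fb^0$ and $\fb^1$ differ by at most $6\eps$, a contradiction.
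\end{proof}

Given $B\subseteq M$, $Y\subseteq M^{zy}$ and an ultrafilter $U$ on $B^z$, we write
\[
Y_a=\{b\in B^z\mid(b,a)\in Y\},\qquad Y[U]=\{a\in M^y\mid Y_a\in U\}.
\]

\begin{prop}\label{prop:generic}
Let $\sigma>|T|$ be adequate for a complete algebra $\Bb$, let $M\in V$ be a model of $T$, and let $G\subseteq\Bb$ be generic. Suppose that $X\subseteq M^y$ is externally definable in $V[G]$. Then there are, in $V$, a set $B\subseteq M$ of size $<\sigma$ and an externally definable $Y\subseteq M^{zy}$ such that $X=Y[U]$ for some ultrafilter $U\in V[G]$ on $B^z$.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:approx} in $V[G]$ with $\eps=1/30$. If $\bar e$ is in $M$, then $\tau_{\bar e}\in V$. So by clause (1) there and Lemma \ref{lem:metric}, some $t\in V$ is within $6\eps$ of $\tau_{\bar e^*}$ on $M^{zy}$. The conditions
\[
|\tau_{\bar w}(b,a)-t(b,a)|\leq6\eps\qquad\text{for }(b,a)\in M^{zy}
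\]
form a set of formulas in $\bar w$ over $M$. This set belongs to $V$, and it is finitely satisfiable in $M$ because $\bar e^*$ realizes it. Let $\bar d$ realize it in the monster model of $V$, and put $Y=\{(b,a)\mid\tau_{\bar d}(b,a)>1/2\}$.

By clause (2), for each $a$ and $U$-almost all $b$ we have $|\tau_{\bar d}(b,a)-1_X(a)|\leq13\eps<1/2$. Hence $X=Y[U]$. Finally, enlarge $B$ to a set in $V$ of size $<\sigma$, and regard $U$ as an ultrafilter on the new $B^z$.
\end{proof}

\subsection{The density of the image}

By \cite[Proposition 2.12]{KSS}, a $\Bb$-type takes at most $2^{<\kappa}$ values on the instances of one formula when $\Bb$ is $\kappa$-c.c. We show that $\kappa$ elements suffice to bound all the nonzero values from below. This is analogous to Todor\v cevi\'c's theorem that c.c.c.\ Rosenthal compacta are separable \cite{Tod}, whose proof also studies a generic point.

\begin{thm}\label{thm:dense}
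Let $\sigma$ be adequate for $\Bb$, let $p\in S_\Bb^x(A)$ and let $\varphi(x,y)\in L$. There is a set $D$ of fewer than $\sigma$ nonzero elements of the image of $p$ such that every nonzero $p(\varphi(x,a))$ lies above a member of $D$.

In particular, if $\kappa$ is regular and $\Bb$ is $\kappa$-c.c., then the image of $p$ has a dense subset of size at most $\kappa+|T|+|x|$.
\end{thm}

\begin{proof}
Passing to a reduct, we may assume that $T$ is countable. Fix a model $M\supseteq A$. If there is no such $D$, we can choose $a_\xi\in A^y$ for $\xi<\sigma$ so that $\fa_\xi=p(\varphi(x,a_\xi))$ is nonzero and
\begin{equation}\label{eq:left}
\fa_\xi\text{ lies above no nonzero element of }\Aa_\xi,
\end{equation}
where $\Aa_\xi$ is the subalgebra generated by $\{\fa_\eta\mid\eta<\xi\}$. We force with the completion of $\Aa=\bigcup_{\xi<\sigma}\Aa_\xi$, for which $\sigma$ is adequate.

Some condition forces that $I=\{\xi\mid\fa_\xi\in G\}$ is unbounded in $\sigma$. Otherwise the $\sigma$-c.c.\ gives $\xi<\sigma$ such that $I\subseteq\xi$ is forced, although $\fa_\xi\neq0$. Let $G$ be generic with $I$ unbounded. The set
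\[
\{\varphi(x,a_\xi)\mid\xi\in I\}\cup\{\neg\varphi(x,a_\xi)\mid\xi\notin I\}
\]
is consistent, since each finite conjunction has its $p$-value in $G$. So in $V[G]$ some externally definable $X$ satisfies $a_\xi\in X\iff\xi\in I$. Take $B,Y\in V$ from Proposition \ref{prop:generic}. Choose $\fb\in G\cap\Aa$ forcing that some ultrafilter $U$ on $B^z$ satisfies $Y_{a_\xi}\in U\iff\fa_\xi\in\dot G$ for all $\xi$.

In $V[G]$, apply Lemma \ref{lem:split} to the filter of cobounded subsets of $I$, the tuples $a_\xi$, a formula defining $Y$, and $\eps=1/2$. We get unbounded sets $S_0,\dots,S_{k-1}\subseteq I$ such that for each $b\in B^z$, the truth value of $b\in Y_{a_\xi}$ is eventually constant on some $S_j$. As $|B|<\sigma$, after removing a bounded set we may replace ``eventually constant'' by ``constant''.

Choose $\xi_j\in S_j$, and let $\fc=\fb\cdot\prod_{j<k}\fa_{\xi_j}$. It belongs to $G\cap\Aa$, so it is nonzero. Choose $\zeta_0<\dots<\zeta_{k-1}$ with $\zeta_j\in S_j$ and $\fc\in\Aa_{\zeta_0}$. Applying \eqref{eq:left} $k$ times gives $\fc\cdot\prod_{j<k}(-\fa_{\zeta_j})\neq0$. This condition forces that
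\[
\bigcap_{j<k}\bigl(Y_{a_{\xi_j}}\setminus Y_{a_{\zeta_j}}\bigr)
\]
belongs to an ultrafilter. But this set lies in $V$ and is empty by the choice of the $S_j$, a contradiction.

For the last statement, take $\sigma=\kappa^+$ and the union of the sets $D$ over all $\varphi$.
\end{proof}

\subsection{Counting Boolean types}

Let $N^x_\Bb(M)$ be the number of conjugacy classes in $S^x_\Bb(M)$. We can now prove the main result.

\begin{thm}\label{thm:main}
Let $T$ be dependent, let $M\models T$ be saturated of cardinality $\aleph_\alpha$, and let $\theta=|T|+|x|$. Suppose that $\kappa$ is regular and uncountable and $\Bb$ is $\kappa$-c.c. Then
\[
N^x_\Bb(M)\leq(|\alpha|+2)^\theta+(|\alpha|+2)^{<\kappa}+2^\kappa.
\]
If the square of $\Bb$ is $\kappa$-c.c., then
\[
N^x_\Bb(M)\leq(|\alpha|+2)^\theta+(|\alpha|+2)^{<\kappa}.
\]
\end{thm}

\begin{proof}
By Remark \ref{rem:kernel} we may replace $\Bb$ by its completion. Let $\sigma=\max(\kappa^+,\theta^+)$ for the first statement and $\sigma=\max(\kappa,\theta^+)$ for the second. In both cases $\sigma$ is adequate, and it suffices to prove
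\begin{equation}\label{eq:goal}
N^x_\Bb(M)\leq2^{<\sigma}+|\alpha|^\theta+|\alpha|^{<\kappa}.
\end{equation}

Fix $p\in S^x_\Bb(M)$ and $\varphi(x,y)\in L$. For an ultrafilter $H$ on $\Bb$, put $X_H=\{a\mid p(\varphi(x,a))\in H\}$. If $G$ is generic, then $p^{-1}(G)$ is a complete type, so $X_G$ is externally definable in $V[G]$. By Proposition \ref{prop:generic} there is a maximal antichain $F_\varphi$ with the following property. To each $\fb\in F_\varphi$ are attached a set $B=B_{\varphi,\fb}\subseteq M$ of size $<\sigma$ and an externally definable $Y=Y_{\varphi,\fb}$, and $\fb$ forces that $X_{\dot G}=Y[U]$ for some ultrafilter $U$ on $B^z$. From here on we work in $V$.

\begin{claim}
$Z_\varphi(p)$ is a union of fewer than $\sigma$ sets of the form $Y_{\varphi,\fb}[U]$, where $\fb\in F_\varphi$ and $U$ is an ultrafilter on $B^z_{\varphi,\fb}$.
\end{claim}

Take $D$ from Theorem \ref{thm:dense}. For each $\fc\in D$, choose $\fb\in F_\varphi$ with $\fb\cdot\fc\neq0$ and an ultrafilter $H$ on $\Bb$ containing $\fb\cdot\fc$. Then $Z_\varphi(p)$ is the union of the resulting sets $X_H$. Fix one of them, and let $B,Y$ be attached to its $\fb$. Consider the sets $Y_a$ for $a\in X_H$ and $B^z\setminus Y_a$ for $a\notin X_H$. Given finitely many of them, the product of $\fb$ and the corresponding elements $\pm p(\varphi(x,a))$ lies in $H$. It is therefore nonzero, and it forces their intersection to belong to an ultrafilter. So these sets have the finite intersection property. Any ultrafilter $U$ containing them satisfies $X_H=Y[U]$, which proves the claim.

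Now let $\varphi$ vary. Since $\kappa$ is regular, we can list the sets $Y_{\varphi,\fb}$ as $\bar Y=\langle Y^i\mid i<\theta'\rangle$, where $\theta'=\theta$ or $\theta<\theta'<\kappa$. Since $\sigma>\theta'$ is regular, there are a cardinal $\nu$ with $\theta'\leq\nu<\sigma$ and a $\nu$-tuple $\bar b$ from $M$ such that:
\begin{itemize}
\item[$(*)$] each $Z_\varphi(p)$ is a union of at most $\nu$ sets $Y^i[U]$, where $U$ is an ultrafilter on a finite power of the range of $\bar b$.
\end{itemize}
Fix $\theta'$ and $\nu$. By Theorem \ref{thm:count}, there are at most $2^\nu+|\alpha|^{\theta'}$ pairs $(\bar Y,\bar b)$ up to automorphisms of $M$. Fix such a pair. As $Y^i$ is externally definable, $Y^i[U]$ depends only on $i$ and the global type $q_U$. By Fact \ref{f:morley} there are at most $2^\nu$ such sets. So at most $2^\nu$ sequences $\langle Z_\varphi(p)\rangle_\varphi$ satisfy $(*)$ for this pair.

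By Remark \ref{rem:kernel}, each choice of $(\theta',\nu)$ accounts for at most $2^\nu+|\alpha|^{\theta'}$ classes. There are at most $\sigma\leq2^{<\sigma}$ choices, so \eqref{eq:goal} follows.
\end{proof}

\begin{rem}
The second bound applies with $\kappa=\aleph_1$ to probability algebras and Cohen algebras, and under $\mathrm{MA}_{\aleph_1}$ to all c.c.c.\ algebras. It then reads $(|\alpha|+2)^\theta$, the same as for complete types.
\end{rem}

\subsection{Lower bounds}

In this subsection we show that each term in Theorem \ref{thm:main} is attained. The use of cofinalities to distinguish complete types is from \cite[\S1A]{Sh950}. Recall that for an infinite algebra $\Bb$, the least $\kappa$ such that $\Bb$ is $\kappa$-c.c.\ is regular and uncountable (Erd\H os--Tarski, see \cite{Kop}).

\begin{cor}\label{cor:exact}
Let $T$ be dependent and unstable, let $M$ be saturated of cardinality $\lambda=\aleph_\alpha$, and let $|x|=\theta\geq|T|$. Then $S^x(M)$ has exactly $(|\alpha|+2)^\theta$ conjugacy classes.

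Suppose further that $\Bb$ is infinite and complete, that $\kappa$ is least such that $\Bb$ is $\kappa$-c.c., and that $\kappa\leq\lambda^+$. Then
\[
N^x_\Bb(M)\geq(|\alpha|+2)^\theta+(|\alpha|+2)^{<\kappa},
\]
with equality if the square of $\Bb$ is $\kappa$-c.c.\ or the right side is at least $2^\kappa$.
\end{cor}

\begin{proof}
Only the lower bounds remain to be proved. An unstable dependent theory has the strict order property \cite[Theorem 2.67]{Sim}. So some $\emptyset$-definable partial order $\preceq$ on some $M^u$ has a strictly increasing chain $\langle m_i\mid i<\lambda\rangle$. Let
\[
R=\{1,\aleph_0\}\cup\{\aleph_{\beta+1}\mid\beta<\alpha\},
\]
a set of size $|\alpha|+2$. For $\mu\in R$, let $r_\mu\in S^u(M)$ be the limit of $\langle m_i\mid i<\mu\rangle$ along an ultrafilter containing all nonempty final segments of $\mu$. The set $\{m\mid(m\preceq u)\in r_\mu\}$ is the downward closure of $\{m_i\mid i<\mu\}$, which has cofinality $\mu$. Hence the $r_\mu$ are pairwise non-conjugate. Divide $x$ into blocks $u_j$ ($j<\theta$) of length $|u|$. Prescribing one of the $r_\mu$ on each block gives $|R|^\theta$ non-conjugate complete types, and these are also $\Bb$-types.

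Let $\nu<\kappa$ be infinite. As $\Bb$ is complete, it has a maximal antichain $\langle\fb_i\mid i<\nu\rangle$. Given $s:\nu\to R$, choose $p_i\in S^x(M)$ containing $u_0=m_i$ and $r_{s(i)}(u_1)$, and define a $\Bb$-type by $p_s(\varphi)=\sum\{\fb_i\mid\varphi\in p_i\}$. An automorphism witnessing that $p_s$ and $p_{s'}$ are conjugate preserves
\[
\{m\mid p_s(u_0=m)\neq0\}=\{m_i\mid i<\nu\}.
\]
This chain is well ordered, so each $m_i$ is fixed. The automorphism therefore maps $r_{s(i)}=\{\psi\mid p_s(u_0=m_i\wedge\psi(u_1))\neq0\}$ to $r_{s'(i)}$. Thus $s=s'$, and there are at least $|R|^\nu$ classes.
\end{proof}

\begin{example}\label{ex:suslin}
Let $S$ be a normal $\kappa$-Suslin tree. Thus $S$ has meets, and each node has at least two immediate successors and has extensions on all higher levels. Let $\Bb$ be the associated complete $\kappa$-c.c.\ algebra, and let $[s]\in\Bb$ correspond to $s\in S$. We find a countable dependent theory with $N^x_\Bb(M)\geq2^\kappa$, where $x$ is one variable and $M$ is any saturated model of size $\geq\kappa$.

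For $E\subseteq\kappa$, let $S_E$ be $S$ with a predicate for the nodes whose height is in $E$. Place copies of all the $S_E$ above a new root, and let $T$ be the theory of this colored tree. Trees are dependent \cite{Par}, and the color can be coded by attaching a leaf to each colored node. So $T$ is dependent.

Given $E$, embed $S_E$ in $M$ by a partial elementary map, and identify it with its image. By Sikorski's extension theorem \cite[Theorems 5.5 and 5.9]{Kop}, there is a homomorphism $h:\mathcal P(S)\to\Bb$ sending the cone above each $s$ to $[s]$. Indeed, if a Boolean combination of finitely many $[s]$ is nonzero, it lies above $[t]$ for some $t$ higher than all those $s$. Then $t$ belongs to the same combination of cones. Put $p_E(\varphi)=h(\varphi(M)\cap S)$.

The set $\{m\mid p_E(m\leq x)\neq0\}$ is the downward closure of $S$ in $M$, and $S$ is the set of meets of incomparable pairs from it. So the conjugacy class of $p_E$ determines $S_E$ up to isomorphism, and hence determines $E$.

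For example, assume $V=L$ and take $\kappa=|M|=\aleph_1$. Then $N^x_\Bb(M)=\aleph_2$, while the first two terms in Theorem \ref{thm:main} equal $\aleph_1$.
\end{example}

We do not know whether the term $2^\kappa$ can be needed when there is no $\kappa$-Suslin tree.

\section{Relation to Keisler measures and generic pairs}\label{sec:app}

\subsection{Counting Keisler measures}

By \cite[Corollary 3.14]{KSS}, the number of conjugacy classes of Keisler measures in $x$ over $M$ is at most the number of classes of complete types in $|T|+|x|$ variables. Combining this with Corollary \ref{cor:types} gives:

\begin{cor}
Over a saturated model of cardinality $\aleph_\alpha$ there are at most $(|\alpha|+2)^{|T|+|x|}$ Keisler measures in $x$ up to conjugation.
\end{cor}

Complete types are measures, so this is optimal by Corollary \ref{cor:exact}.

\subsection{Generic pairs}

Shelah's generic pair conjecture \cite[Conjecture 0.2]{Sh877} says that the conclusion of the next theorem characterizes dependent theories. The non-structure direction is treated in \cite{Sh877,Sh906}. The structure direction was proved for measurable $\lambda$ in \cite{Sh900}, and for $\lambda$ above $\beth_\omega+|T|$ in \cite{Sh950}. Proposition \ref{prop:iso} gives it without these restrictions. The deduction follows the known scheme described in \cite[Section 3]{KLS}.

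\begin{thm}
Let $T$ be dependent and $\lambda=\lambda^{<\lambda}>|T|$. Let $\langle M_i\mid i<\lambda^+\rangle$ be a continuous elementary chain of models of size $\lambda$, whose union is saturated of size $\lambda^+$. Then there is a club $E\subseteq\lambda^+$ such that the pairs $(M_j,M_i)$, for $i<j$ in $E$ both of cofinality $\lambda$, are all isomorphic.
\end{thm}

\begin{proof}
In this proof tuples have length $<\lambda$, and $M,M'$ are saturated of size $\lambda$. Let $M_{[d]}$ be the expansion of $M$ by the sets $\varphi(d,M)$ for $\varphi\in L$. Write $(M,d)\sim(M',d')$ if $M_{[d]}\cong M'_{[d']}$, that is, if some automorphism of $\C$ maps $M$ onto $M'$ and $d$ to $d'$. By Corollary \ref{cor:types} there are at most $\lambda$ classes.

Call $N\succ M$ \emph{rich} over $M$ if for all $d$ in $N$ and $c$ in $\C$, some $c'$ in $N$ satisfies $(M,dc)\sim(M,dc')$. The union of the chain is rich over each saturated $M_i$. Each $M_j$ contains only $\lambda$ tuples $d$, and for each $d$ and $i\leq j$ at most $\lambda$ witnesses $c'$ are needed. Closing off, we get a club $E$ such that for $i<j$ in $E$ of cofinality $\lambda$, the model $M_i$ is saturated and $M_j$ is rich over it. It remains to show that $(N,M)\cong(N',M')$ whenever $N,N'$ have size $\lambda$ and are rich over $M,M'$ respectively.

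Call $d$ \emph{closed} over $M$ if every $\emptyset$-definable set of $M_{[d]}$ has a $\lambda$-presentation whose base consists of entries of $d$ and whose auxiliary sets are $\emptyset$-definable in $M_{[d]}$. This is invariant under $\sim$. By Fact \ref{f:exp}, Corollary \ref{cor:pres}(1) and the regularity of $\lambda$, every tuple can be extended to a closed one in $\omega$ steps.

\begin{claim}
Let $\delta<\lambda$ be a limit ordinal. Let $\langle d_i\mid i<\delta\rangle$ and $\langle d'_i\mid i<\delta\rangle$ be increasing sequences of closed tuples, with unions $d$ and $d'$, such that $(M,d_i)\sim(M',d_i')$ for all $i$. Then $(M,d)\sim(M',d')$.
\end{claim}

Each formula $\gamma$ in the language of $M_{[d]}$ is in the language of some $M_{[d_i]}$. Hence $M_{[d]}\equiv M'_{[d']}$. A presentation for $\gamma$ witnessing that $d_i$ is closed, together with its image under an isomorphism $M_{[d_i]}\to M'_{[d_i']}$, is a matching pair. It covers $[\nu,\lambda)$, where $\nu=|T|+|d|$. The entries of $d$ which lie in $M$ are $\emptyset$-definable in $M_{[d]}$, so the map sending them to the corresponding entries of $d'$ is elementary. Its domain and range contain all the bases, and Proposition \ref{prop:iso} proves the claim.

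We now go back and forth between $N$ and $N'$, starting with the empty tuples. Suppose $(M,d)\sim(M',d')$ with $d$ in $N$ and $d'$ in $N'$, and let $a\in N$. Extend $da$ to a closed tuple $dac$. By richness we may take $c$ in $N$. There are $a',c'$ in $\C$ with $(M,dac)\sim(M',d'a'c')$, and by richness we may take them in $N'$. The other direction is symmetric, and the claim handles limit stages. After $\lambda$ steps we have enumerations of $N$ and $N'$ with the same type, in which the elements of $M$ and $M'$ occupy the same positions. This is the required isomorphism.
\end{proof}

\end{document}
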